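# Interference Minimization on the Line and in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *minimum interference* problem, each of $n$ given sensors must be assigned a transmission range so that the resulting network is connected. The cost is the largest number of ranges that contain a single sensor. In the *symmetric* model a link requires both of its ends to reach each other. In the *asymmetric* model links are directed and the network must be strongly connected. Assuming $\mathrm P\ne\mathrm{NP}$, we determine for both models the dimensions in which a constant approximation ratio is possible.

- On the line, both models have polynomial-time constant-approximation algorithms. The best published ratios we know of are $O(n^{1/4})$ for the symmetric model and $O(\log n)$ for the asymmetric model, both from 2005.
- In the plane, and hence in every higher dimension, both models are NP-hard to approximate within any constant. The strongest published hardness factor we know of is $4/3$.

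The algorithms adapt the method that Bandyapadhyay, Lochet, Saurabh and Xue used for minimum-membership set cover with unit squares.

## 1 Introduction

A radio transmission disturbs every receiver within its range, so a basic task in topology control is to connect a network without exposing any node to many transmitters. Von Rickenbach, Schmid, Wattenhofer and Zollinger [16] and Fussen, Wattenhofer and Zollinger [9] formalized this task.

**Definition 1.1 (minimum interference).** Let $P\subset\mathbb R^d$ be a set of $n\ge2$ *sensors* with rational coordinates. A *range assignment* gives each $u\in P$ a closed ball $D_u$ centered at $u$. Its *interference* is $\max_{q\in P}|\{u\in P:q\in D_u\}|$.

- It is *symmetrically feasible* if the pairs $\{u,v\}$ with $u\in D_v$ and $v\in D_u$ form a connected graph on $P$.
- It is *asymmetrically feasible* if the arcs $(u,v)$ with $v\in D_u$ form a strongly connected digraph on $P$.

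We denote the two optima by $\mathsf{opt}_s(P)$ and $\mathsf{opt}_a(P)$.

Note that $2\le\mathsf{opt}_a(P)\le\mathsf{opt}_s(P)$. Some papers do not count a sensor's own ball, which changes approximation ratios by a factor of at most 2.

The symmetric problem on the line is known as the *highway model*. The paper [16] gave an $O(n^{1/4})$-approximation for it, and Tan et al. [17] solved it exactly in $n^{O(\mathsf{opt}_s)}$ time. The optimum can be $\Theta(\sqrt n)$, so this left open whether a constant ratio is possible in polynomial time. Our first result shows that it is.

**Theorem 1.2.** *Symmetric minimum interference on the line has a polynomial-time $80$-approximation algorithm.*

In the asymmetric model, interference $O(\log n)$ is always achievable [9], and Brise et al. [5] gave an exact $n^{O(\log n)}$-time algorithm on the line. Here too we obtain a constant ratio in polynomial time.

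**Theorem 1.3.** *Asymmetric minimum interference on the line has a polynomial-time $544$-approximation algorithm.*

The planar problem appears in the open problem collection of Locher, von Rickenbach and Wattenhofer [14]. Buchin [6] ruled out ratios below $4/3$ for its symmetric version, and Brise et al. [5] proved the asymmetric version NP-hard. We rule out every constant ratio for both.

**Theorem 1.4.** *There is an absolute constant $c_0$ such that, for every fixed $K>c_0$, it is NP-hard to distinguish planar sets $P$ with $\mathsf{opt}_s(P)\le c_0$ from those with $\mathsf{opt}_a(P)\ge K$.*

The algorithms start from the idea of Bandyapadhyay, Lochet, Saurabh and Xue [2]. They use a linear program to split a covering instance into pieces whose objects all come from one direction. In such a piece, a suitably chosen smallest cover is competitive with every fractional cover *at every point*. The reason is that the fractional objects covering its private elements must also contain that point.

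To apply this idea we have to turn connectivity into a covering condition. We must also deal with the fact that a range opened to reach to the right extends equally far to the left. Lemma 2.5 is our counterpart of their one-corner lemma. The hardness proof is independent of [2].

**Other related work.** Kuhn et al. [12] introduced minimum-membership set cover as a model of interference without a connectivity requirement. For the symmetric problem, Halldórsson and Tokuyama [11] achieve interference $O(\sqrt n)$ in the plane, and Aslanyan and Rolim [1] achieve $O((\mathsf{opt}_s\log n)^2)$. Bilò and Proietti [4] prove logarithmic hardness for general, non-Euclidean distances. Splitting an instance by an LP goes back at least to Gaur, Ibaraki and Krishnamurti [10], and our use of medians is a form of the filtering of Lin and Vitter [13]. Other borrowed tools are credited where they appear.

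**Organization.** Sections 2 and 3 treat the symmetric and asymmetric models on the line. Section 4 contains the reduction for the plane. Section 5 lists the remaining questions.

## 2 Constant approximation for symmetric networks on the line

Let $P\subset\mathbb R$. A *gap* $g$ is a pair of consecutive sensors $a_g<b_g$, and its length is $\ell_g=b_g-a_g$. Write $D(u,v)$ for the closed interval with center $u$ and radius $|u-v|$, and let $\mathcal I=\{D(u,v):u,v\in P,\ u\ne v\}$. In either model, the ranges of a feasible assignment can be shrunk to members of $\mathcal I$ without losing a link.

For nonnegative weights $(y_I)_{I\in\mathcal I}$, put $Y(q)=\sum_{I\ni q}y_I$. A *median* of a weighted finite set is a point of positive weight with at least half of the total weight on each closed side.

### 2.1 A relaxation in terms of gaps

For a gap $g$ and a sensor $h$, let $c(g,h)$ be the endpoint of $g$ farther from $h$. The variable $z_{g,h}$ below stands for crossing $g$ by the link $\{h,c(g,h)\}$. The range of $c(g,h)$ is paid for by $g$ alone, whereas the range of $h$ may be shared by many gaps. Put
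$$Z(q)=\sum_{(g,h):\ q\in D(c(g,h),h)}z_{g,h},$$
and consider the following linear program in nonnegative variables.
$$
\begin{array}{lll}
\min & k\\
\text{s.t.} & \sum_{h\in P}z_{g,h}=1 & \text{for every gap } g,\\
& z_{g,h}\le\sum\{y_I: I\text{ has center }h\text{ and contains }c(g,h)\} & \text{for all } g,h,\\
& Z(q)\le k,\quad Y(q)\le k & \text{for every } q\in P.
\end{array}
$$
Let $(y,z,k^*)$ be an optimal solution.

**Fact 2.1.** $k^*\le\mathsf{opt}_s(P)$.

*Proof.* Take an optimal assignment with ranges in $\mathcal I$, and a rooted spanning tree $T$ of its network. Give weight 1 to its ranges and weight 0 to all other intervals.

Any $s$ gaps cut $P$ into $s+1$ parts, so at least $s$ edges of $T$ span one or more of these gaps. By Hall's theorem, we can assign distinct edges of $T$ to the gaps so that each gap is spanned by its edge. If the edge of $g$ joins a child $w$ to its parent $h$, set $z_{g,h}=1$.

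The point $c(g,h)$ lies between $h$ and $w$, possibly at $w$. Hence $c(g,h)\in D_h$ and $D(c(g,h),h)\subseteq D(w,h)\subseteq D_w$. Different gaps have different children $w$. Thus $Z(q)$ and $Y(q)$ are both at most the number of ranges containing $q$. ∎

### 2.2 Splitting the gaps by the LP

Fix a gap $g$ and drop the subscripts. The five sets
$$\mathbb R\setminus(a-\ell,b+\ell),\quad (a-\ell,a-\tfrac\ell2],\quad (a-\tfrac\ell2,a],\quad [b,b+\tfrac\ell2),\quad [b+\tfrac\ell2,b+\ell)$$
partition the sensors. Choose one whose sensors $h$ have total weight $\sum_h z_{g,h}\ge1/5$. We call $g$ *direct* if we chose the first set, *left* if we chose the second or third, and *right* otherwise. Right gaps are mirror images of left gaps, so we describe only the latter.

Say that an interval $I\in\mathcal I$ *supports* $g$ if its center is at most $a_g$ and $b_g\in I$.

**Definition 2.2.** A *$\delta$-zone* of $g$ is a pair of intervals
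$$A_g=[\nu_g-\ell_g/2,\ \mu_g],\qquad B_g=[\mu_g,\ \nu_g],$$
with $\mu_g\in P$ and $\nu_g\le a_g$, such that the supporting intervals centered in $A_g$ have $y$-weight at least $\delta$, and so do those centered in $B_g$. We put $e_g=2\nu_g-b_g$.

For a left gap, let $\nu_g$ be the right end of the chosen set, and let $\mu_g$ be a median of the weights $z_{g,h}$ on that set. Then
$$\mu_g>a_g-\ell_g,\qquad \sum_{h\in A_g}z_{g,h}\ge\frac1{10},\qquad \sum_{h\in B_g}z_{g,h}\ge\frac1{10}.\tag{1}$$
By the second LP constraint, this is a $\frac1{10}$-zone.

### 2.3 The one-sided case

In this subsection, $y$ is any nonnegative weighting of $\mathcal I$, and $G$ is a set of gaps, each with a $\delta$-zone. We shall choose a *hub* $h_g\in P\cap B_g$ for every $g\in G$. The range $D(h_g,b_g)$ is then contained in
$$[2\mu_g-b_g,\ e_g)\ \cup\ [e_g,\ b_g].$$
We call the first part the *fringe* of $g$ and the second its *core*.

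**Fact 2.3.** *If $h\in A_g\cup B_g$, then $2h-b_g\le e_g\le2h-a_g$. An interval that is centered at $h$ and supports $g$ contains $[2h-b_g,b_g]$, and hence the core of $g$.*

*Proof.* The two inequalities restate $h\le\nu_g$ and $h\ge\nu_g-\ell_g/2$. A supporting interval centered at $h$ has radius at least $b_g-h$. ∎

One interval may support many gaps. At a given point, however, it has to pay for only one fringe.

**Lemma 2.4.** *Every $q\in\mathbb R$ lies in the fringes of at most $Y(q)/\delta$ gaps of $G$.*

*Proof.* Suppose $q$ lies in the fringe of $g$, and let $I$ be a supporting interval of $g$ with center $h\in A_g$. Then
$$2h-b_g\le2\mu_g-b_g\le q<e_g\le2h-a_g.$$
So $q\in I$ and $2h-q\in(a_g,b_g]$. The intervals $(a_g,b_g]$ are pairwise disjoint, so $I$ and $q$ determine $g$. Each such gap therefore accounts for weight at least $\delta$ in $Y(q)$, and no weight is counted twice. ∎

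For the cores, we compare an irredundant cover with the fractional one, as in [2]. The gaps that matter depend on $q$, so we use a nested sequence of irredundant covers.

**Lemma 2.5.** *In polynomial time one can choose hubs $h_g\in P\cap B_g$ such that, for every $q\in\mathbb R$, the set $\{h_g: g\in G,\ e_g\le q<h_g\}$ has at most $2Y(q)/\delta$ elements.*

*Proof.* Order $G$ as $g_1,\dots,g_m$ with $e_{g_1}\ge\dots\ge e_{g_m}$. Let $H_0=P$, which meets every $B_g$. For $i=1,\dots,m$, let $H_i$ be an inclusion-minimal subset of $H_{i-1}$ that meets each of $B_{g_i},\dots,B_{g_m}$. Choose $h_{g_i}\in H_i\cap B_{g_i}$.

Fix $q$, and let $i$ be the first index with $e_{g_i}\le q$. If there is none, the set in the statement is empty. Otherwise it is contained in $H_i\cap(q,\infty)$.

By minimality, each $h\in H_i\cap(q,\infty)$ has a *private* gap $g\in\{g_i,\dots,g_m\}$ with $B_g\cap H_i=\{h\}$. For this gap, $e_g\le q<h<b_g$. By Fact 2.3, the intervals that are centered in $B_g$ and contain $q$ have weight at least $\delta$.

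No point $x$ lies in the intervals $B_g$ of the private gaps of three hubs $h<h'<h''$. Indeed, if $x\le h'$, then the interval belonging to $h''$ contains $h'$, and if $x\ge h'$, then the interval belonging to $h$ does. Hence $\delta\,|H_i\cap(q,\infty)|\le2Y(q)$. ∎

### 2.4 Combining the pieces

Apply Lemma 2.5 with $\delta=1/10$ to the left gaps and, after reflection, to the right gaps. Select one link per gap:

- $\{a_g,b_g\}$ if $g$ is direct;
- $\{h_g,b_g\}$ if $g$ is left;
- $\{a_g,h_g\}$ if $g$ is right.

Give each sensor the range determined by its longest selected link.

We show that $a_g$ and $b_g$ are connected, by induction on $\ell_g$. This is clear for a direct gap. For a left gap, (1) gives $a_g-h_g<\ell_g$. All gaps between $h_g$ and $a_g$ are therefore shorter than $g$. So $a_g$ is connected to $h_g$, which is linked to $b_g$. Right gaps are symmetric. Thus the assignment is feasible.

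Now fix a point $q$. Associate each sensor whose range contains $q$ with the gap of one of its longest links. Call a gap *paid* if it is direct and $q\in[a_g-\ell_g,b_g+\ell_g]$, or left and $q\in D(b_g,h_g)$, or right and $q\in D(a_g,h_g)$.

A paid direct gap contributes at least $1/5$ to $Z(q)$, because $D(c(g,h),h)\supseteq[a_g-\ell_g,b_g+\ell_g]$ for every $h$ in its chosen set. A paid left gap contributes at least $1/10$, because $D(b_g,h)\supseteq D(b_g,h_g)$ for every $h\in A_g$. The same holds for right gaps. At most two sensors are associated with each gap, so paid gaps account for at most $20Z(q)$ sensors.

No sensor is associated with an unpaid direct gap. A sensor associated with an unpaid left gap $g$ must be $h_g$, and then $2h_g-b_g\le q<h_g$. Either $q$ is in the fringe of $g$, or $e_g\le q<h_g$. By Lemmas 2.4 and 2.5, there are at most $10Y(q)+20Y(q)$ such sensors. Right gaps give the same bound.

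In total, at most $20Z(q)+60Y(q)$ ranges contain $q$. For $q\in P$ this is at most $80k^*$, and Fact 2.1 completes the proof.

**Theorem 1.2 (restated).** *Symmetric minimum interference on the line has a polynomial-time $80$-approximation algorithm.*

The formulation in [16] also imposes a common upper bound on the radii. To respect it, delete the larger intervals from $\mathcal I$. Every selected link is at most as long as some link with $z_{g,h}>0$, so the output obeys the bound.

## 3 Constant approximation for asymmetric networks on the line

In this model one range can carry traffic across many gaps without any matching range at the other end. The term $Z(q)$ is therefore unavailable, and everything must be charged to $Y(q)$.

### 3.1 Splitting the constraints by the LP

A *block* is a nonempty proper subset of $P$ consisting of consecutive sensors. The sensors reachable from a given sensor are consecutive. Hence an assignment is feasible exactly when every block has a sensor whose range contains a sensor outside the block.

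Our LP minimizes $k$ over $y\ge0$ subject to two families of constraints. First, $Y(q)\le k$ for every $q\in P$. Second, for every block, the intervals that are centered in the block and contain a sensor outside it have weight at least 1. An optimal solution $(y,k^*)$ satisfies $k^*\le\mathsf{opt}_a(P)$.

For every block, intervals of weight at least $1/2$ leave it in the same direction. We handle the blocks for which this direction is to the right. The others are symmetric.

Let $g$ be the gap just after such a block. Let $\theta_g$ be the largest sensor such that the supporting intervals of $g$ centered in $[\theta_g,a_g]$ have weight at least $1/2$. An interval *serves* $g$ if it supports $g$ and its center is at least $\theta_g$. One such interval takes care of all the blocks under consideration that end at $a_g$. So it suffices to serve each of these gaps.

For $x\le a_g$, let $F_g(x)$ be the weight of the supporting intervals of $g$ with center at most $x$. Let $F_g^-$ be the weight of those with center less than $\theta_g$. The *level* of $g$ is the least integer $t$ with $t/4>F_g^-$. Thus $t\ge1$ and $t/4\le F_g(a_g)-1/4$.

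Let $m_g$ be the smallest sensor with $F_g(m_g)\ge t/4$. Then $\theta_g\le m_g\le a_g$, and the supporting intervals centered in $[m_g,a_g]$ have weight at least $1/4$. Call $g$ *short* if $4\ell_g\le b_g-m_g$, and *long* otherwise.

### 3.2 Short gaps

**Lemma 3.1.** *In polynomial time one can serve all short gaps by intervals of which at most $32Y(q)$ contain $q$, for every $q\in\mathbb R$.*

*Proof.* Treat each level $t$ separately, scanning its short gaps from right to left. Suppose $g$ is not served by an interval already chosen for this level. Let $h$ be the smallest sensor with $h\ge b_g-(b_g-m_g)/4$, and choose $D(h,b_g)$. Since $g$ is short, $m_g\le h\le a_g$, so this interval serves $g$.

Suppose the intervals of level $t$ that contain $q$ were chosen for the gaps $g_1,\dots,g_s$, in this order. Index their data by $1,\dots,s$, and put $R_i=b_i-m_i$. Then
$$m_i<b_i-R_i/2\le q\le b_i.$$
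The intervals counted by $F_{g_i}(m_i)$ have weight at least $t/4$ and contain $[m_i,b_i]$. This has two consequences. First, if $s\ge1$, then $t\le4Y(q)$. Second, if $i<s$, then $m_i<b_{i+1}<b_i$, so these intervals also support $g_{i+1}$, and $m_{i+1}\le m_i$. In particular, $R_i\ge q-m_1\ge R_1/2$ for all $i$.

The $i$-th chosen interval has center $h_i\ge m_i\ge\theta_{i+1}$ but does not serve $g_{i+1}$. Hence $a_{i+1}<h_i$, and the choice of $h_i$ gives $a_{i+1}<b_i-R_i/4$. Whenever $i+2\le s$, we get
$$b_{i+2}\le a_{i+1}<b_i-R_1/8.$$
If $s\ge9$, this gives $b_9<b_1-R_1/2\le q$, a contradiction. So each of at most $4Y(q)$ levels contributes at most 8 intervals. ∎

### 3.3 Long gaps

For a long gap, $[m_g,a_g]\subseteq[a_g-3\ell_g,a_g]$. Divide the latter interval into six equal pieces. Among the supporting intervals centered in $[m_g,a_g]$, weight at least $1/24$ is centered in a single piece. Cutting that piece at a median of these centers gives a $\delta$-zone with $\delta=1/48$ and $\mu_g\ge\theta_g$.

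Lemma 2.5 controls a core only to the left of its hub. To control both sides, we reserve separate fractional weight for each hub. The bookkeeping is modeled on the sweep of Planken and Ueckerdt [15] for bottomless rectangles.

**Lemma 3.2.** *In polynomial time one can serve all long gaps by intervals of which at most $240Y(q)$ contain $q$, for every $q\in\mathbb R$.*

*Proof.* Scan the long gaps from right to left. Maintain a set $H$ of hubs, initially empty, and mark portions of the weights $y_I$ as *spent*. The invariant is that the intervals centered in any one component of $\mathbb R\setminus H$ have total spent weight at most $\delta/2$.

If $B_g$ contains a hub, the interval chosen at that hub reaches beyond $b_g$, so it already serves $g$.

Otherwise $B_g$ lies in one component. The supporting intervals of $g$ centered in $B_g$ then have unspent weight at least $\delta/2$. Let $h$ be a median of their centers with respect to this unspent weight. Add $h$ to $H$ and choose $D(h,b_g)$.

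The component splits in two, and one part has spent weight at most $\delta/4$. On that side of $h$, including $h$ itself, spend a further $\delta/4$ from the supporting intervals of $g$ centered in $B_g$. This is possible by the choice of $h$, and it preserves the invariant.

By Fact 2.3, the weight spent for $g$ belongs to intervals containing the core of $g$. Hence at most $4Y(q)/\delta$ intervals are chosen for gaps whose core contains $q$. Every other chosen interval containing $q$ belongs to a gap whose fringe contains $q$. By Lemma 2.4, the total is at most $5Y(q)/\delta=240Y(q)$. ∎

### 3.4 Combining the pieces

Apply Lemmas 3.1 and 3.2 in both directions, and give each sensor the largest chosen interval centered at it. Every block has an outgoing arc, so the assignment is feasible. Its interference is at most $2(32+240)k^*=544k^*$.

**Theorem 1.3 (restated).** *Asymmetric minimum interference on the line has a polynomial-time $544$-approximation algorithm.*

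## 4 Hardness of approximation in the plane

Fix a positive integer $K$ and a 3-CNF formula $\varphi$. We first encode $\varphi$ as a selection problem on a forest. We then draw a stack of curves in which each selection is made by crossing the corridor between two consecutive curves. A crossing at an unintended place will cover a small copy of the construction. Nesting these copies $K$ times makes unintended crossings expensive.

### 4.1 A selection problem on forests

We use Feige's multi-prover system, with its repetition parameter set to a sufficiently large constant.

**Theorem 4.1 (Feige [8, Section 2]).** *For every fixed $s\ge2$, one can compute from $\varphi$ in polynomial time an explicitly listed game of the following form. Each random string determines one question for each of $s$ provers. Each question has a nonempty set of possible answers. For each random string, a given relation specifies which pairs of answers of different provers are consistent. A strategy fixes an answer for every prover and question. Moreover:*

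1. *If $\varphi$ is satisfiable, some strategy gives pairwise consistent answers for every random string.*
2. *Otherwise, every strategy gives pairwise inconsistent answers for some random string.*

A *job forest* is a rooted forest, with roots at depth 0, whose non-root nodes are partitioned into *jobs*. The nodes of a job all have the same depth. A *selection* contains exactly one node of each job. The next lemma is in the spirit of the recursive construction of Chuzhoy and Naor [7] for machine scheduling. We prove the form that we need.

**Lemma 4.2.** *One can compute in polynomial time a job forest of depth $K$ with the following properties. If $\varphi$ is satisfiable, there is a selection in which no node is an ancestor of another. Otherwise, every selection has $K$ nodes on one root-to-leaf path.*

*Proof.* Let $s_i=2\cdot K!/i!$ for $0\le i\le K$. Along with the nodes of depth $i$, we define *groups*, each a set of $s_i$ such nodes. At depth 0 there are $s_0$ roots, which form one group.

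For each group $\Gamma$ of depth $i<K$, do the following.

- Split $\Gamma$ into $s=s_{i+1}$ parts $\Gamma_1,\dots,\Gamma_s$ of size $i+1$, and take the $s$-prover game.
- For each prover $p$ and each of its questions, create a new job. This job has one node $(\alpha,u)$, a child of $u$, for each answer $\alpha$ and each $u\in\Gamma_p$.
- For each random string, each tuple $\alpha_1,\dots,\alpha_s$ of answers that are pairwise inconsistent for it, and each choice of $u_p\in\Gamma_p$, create a group. It consists of the nodes $(\alpha_p,u_p)$ in the $s$ jobs whose questions this string asks.

Since $K$ is fixed, the construction has polynomial size.

Suppose $\varphi$ is satisfiable. Call a node *loaded* if it or one of its ancestors is selected. We select depth by depth, keeping at most $i$ loaded nodes in each group of depth $i$. Each part $\Gamma_p$ of such a group then has an unloaded node $u$. In each job of prover $p$, select $(\alpha,u)$, where $\alpha$ is the answer of the consistent strategy.

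The nodes of a new group have distinct parents in $\Gamma$, so at most $i$ of them have loaded parents. At most one of them is selected, because their answers are pairwise inconsistent. The invariant is preserved, and no selected node has a selected proper ancestor.

Suppose $\varphi$ is unsatisfiable, and fix a selection. We claim that for every $i\le K$, some group of depth $i$ has $i$ selected nodes on the root path of each of its members. This is trivial for $i=0$. Given such a group $\Gamma$ of depth $i<K$, the selected nodes in the jobs created for $\Gamma$ define a strategy. For some random string its answers are pairwise inconsistent. The corresponding selected nodes form the required group of depth $i+1$. ∎

Number the jobs $1,\dots,N$ in order of nonincreasing depth.

**Fact 4.3.** *One can compute in polynomial time distinct even integers $x_v$ for the nodes, and integers $w_0=1,w_1,\dots,w_N$ with $w_j\ge1000w_{j-1}$, such that the following hold with $t_j=w_j/10$.*

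1. *If $v$ is in job $j$, and $u$ is $v$ or a descendant of $v$, then $(x_u-x_v)^2\le t_j$.*
2. *If $v\ne v'$ are in jobs $j,j'$ and neither is an ancestor of the other, then $|x_v-x_{v'}|>t_j+t_{j'}$.*

*Proof.* Let $M$ be the number of nodes, and set $\Lambda_{K+1}=2$. For $i=K,K-1,\dots,0$, proceed as follows. Put $S_i=M\sum_{i'>i}\Lambda_{i'}$. For the jobs $j$ of depth $i$, in order, put $w_j=\max(1000w_{j-1},10S_i^2)$. Then put $\Lambda_i=2(S_i+W_i)$, where $W_i$ is the largest $w_j$ defined so far. There are $K+1$ rounds, so all these numbers have polynomial length.

Place the $p$-th root at $p\Lambda_0$. If $v$ has depth $i$ and is the $p$-th child of $u$, set $x_v=x_u+p\Lambda_i$. The descendants of a node $v$ of depth $i$ then lie in $(x_v,x_v+S_i]$, which gives the first property.

If the root paths of $v$ and $v'$ first differ at depth $i$, then $|x_v-x_{v'}|\ge\Lambda_i-S_i>2W_i$. Both nodes have depth at least $i$, so the second property follows. These two observations also show that the positions are distinct. ∎

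### 4.2 The drawing

Let $X$ be the set of all $x_v$, let $J=[\min X,\max X]$, and let $d(x)=\operatorname{dist}(x,X)$. For $0\le j\le N$, define
$$f_j(x)=w_j-\Bigl(2-\frac jN\Bigr)d(x).$$
These functions are 2-Lipschitz and satisfy
$$f_j(x)\le w_j-d(x),\qquad f_j(x)-f_{j-1}(x)=w_j-w_{j-1}+d(x)/N.\tag{2}$$
An *anchor* is a point of $J$ of the form $x_v\pm p\,2^e$, with integers $0\le p\le200N$ and $e\ge0$. There are polynomially many anchors.

We define drawings $\mathcal Z_0,\dots,\mathcal Z_K$. Each is a finite union of segments inside a square, includes the boundary of that square (its *frame*), and has some marked *key points*. The drawing $\mathcal Z_0$ is a frame with one corner marked. For $\lambda\ge1$, the drawing $\mathcal Z_\lambda$ has the following parts.

- **Curves.** For $0\le j\le N$, the curve $\gamma_j$ is the graph of $f_j$ over $J$.
- **Antennas.** Each node $v$ of job $j$ has a *lower antenna* $\{x_v\}\times[w_{j-1},t_j]$, attached to $\gamma_{j-1}$, and an *upper antenna* $\{x_v\}\times[2t_j,w_j]$, attached to $\gamma_j$. Their *tips* are $(x_v,t_j)$ and $(x_v,2t_j)$.
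- **Dominoes.** For each $i<N$ and each anchor $a$ with $f_i(a)\le-1$, draw a vertical *stem* of length $1/2$ upward from $(a,f_i(a))$. On it place two side-by-side squares of side $1/10$, whose common bottom corner is the top of the stem. Put a scaled copy of $\mathcal Z_{\lambda-1}$ in each square, with the boundary of the square as its frame. We call the two closed squares a *domino*.
- **Frame.** Surround all these parts by a frame at distance at least $w_N+|J|$ from them. Join the left end of $\gamma_N$ to the frame by an upward vertical segment.

The key points are the points $(x_v,1)\in\gamma_0$, the antenna tips, and the key points of the copies.

A domino on $\gamma_i$ lies below the $x$-axis, strictly between the graphs of $f_i$ and $f_i+1$, and within distance 1 of the foot of its stem. Anchors are integers and $f_{i+1}-f_i\ge999$. So the dominoes are pairwise disjoint, and the open square of a copy meets no other part of the drawing. For fixed $K$, the drawing $\mathcal Z_K$ has polynomially many segments, with rational endpoints of polynomial length.

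### 4.3 Placing the sensors

The next lemma uses a graded quadtree, as in mesh generation [3].

**Lemma 4.4.** *One can compute in polynomial time a finite set $P\subset\mathcal Z_K$ that contains all key points and has a range assignment with two properties. Its interference is at most an absolute constant $c_1$. Sensors on the same connected component of $\mathcal Z_K$ are connected by symmetric links.*

*Proof.* Start with the square bounded by the frame. Split a closed cell of side $s$ into four whenever at least two key points lie within distance $20s$ of it. The initial square is split. At each depth, $O(1)$ cells per key point are split, and the depth is polynomial.

Let $P$ consist of the key points and, for each leaf that meets $\mathcal Z_K$, one rational point of the intersection. Give each sensor a radius of five times the largest side of a leaf containing it.

Let $\sigma(q)$ be the distance from $q$ to the second nearest key point. Consider a leaf $Q$ of side $s$. It was not split, while its parent was. Therefore
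$$20s<\sigma(q)<43s\ \text{ if } q\in Q,\qquad 15s<\sigma(q)<48s\ \text{ if }\operatorname{dist}(q,Q)\le5s.$$

Ratios of sides are powers of two. By the first estimate, the sides $s,s'$ of two intersecting leaves thus differ by a factor of at most 2. Sensors in these leaves are at distance at most $\sqrt2(s+s')<5\min(s,s')$, so they are linked. The leaves meeting a connected set have a connected intersection graph, which proves the connectivity claim.

Each leaf meets $O(1)$ leaves and contains at most one key point, so it contains $O(1)$ sensors. If the disk of a sensor contains $q$, the second estimate shows that the sensor lies in a leaf of side greater than $\sigma(q)/48$ that is entirely within distance $\sigma(q)/2$ of $q$. By comparing areas, there are $O(1)$ such leaves. None of these constants depends on $K$ or $\varphi$. ∎

**Lemma 4.5.** *If $\varphi$ is satisfiable, then $\mathsf{opt}_s(P)\le c_1+2$.*

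*Proof.* Take the selection of Lemma 4.2 in which no node is an ancestor of another. In $\mathcal Z_K$, and recursively in every copy, link the two antenna tips of each selected node. These links join $\gamma_{j-1}$ to $\gamma_j$ for every $j$. By induction, the drawing together with these links is connected. So enlarging the ranges of Lemma 4.4 to realize the links gives a feasible assignment.

The link of a node $v$ in job $j$ needs two disks of radius $t_j$. Both lie inside the frame and in the box $[x_v-t_j,x_v+t_j]\times[0,3t_j]$. By Fact 4.3, the boxes of the selected nodes are pairwise disjoint. They also miss the dominoes, which lie below the $x$-axis. By induction, every point lies in at most two of the new disks. ∎

### 4.4 The unsatisfiable case

Consider $\mathcal Z_\lambda$ with $\lambda\ge1$, and let $U$ be the open square bounded by its frame. For a job $j$, let $C_j$ be the union of

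- the curves $\gamma_0,\dots,\gamma_{j-1}$, with their stems and copies;
- all antennas of the jobs $1,\dots,j-1$;
- the lower antennas of job $j$.

Let $E_j$ be the union of the epigraph $\{(x,y):y\ge f_j(x)\}$, the upper antennas of job $j$, and $\mathbb R^2\setminus U$. Then $\mathcal Z_\lambda\setminus C_j\subseteq E_j$.

**Lemma 4.6.** *Let $D$ be a disk that has its center $u$ in $C_j$ and meets $E_j$.*

1. *If $u$ is on the lower antenna of a node $v$ of job $j$, then $D$ contains $(x_{v'},1)$ whenever $v'$ is $v$ or a descendant of $v$.*
2. *Otherwise, $D$ contains a domino.*

*Proof.* Since $f_j$ is 2-Lipschitz, a point $(x,y)$ is at distance at least $(f_j(x)-y)/3$ from its epigraph.

For the first statement, write $u=(x_v,y)$ with $0<y\le t_j$. Each of the three parts of $E_j$ is at distance at least $2t_j=w_j/5$ from $(x_v,0)$. Hence $D$ has radius at least $2t_j-y$, and it contains the disk of radius $t_j$ centered at $(x_v,t_j)$. That disk contains $(x_{v'},1)$, because Fact 4.3 gives
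$$(x_{v'}-x_v)^2+(t_j-1)^2\le t_j+(t_j-1)^2\le t_j^2.$$

For the second statement, write $u=(x,y)$, $d=d(x)$ and $\rho=(w_j+d/N)/6$. We have $f_0(x)\le y\le f_{j-1}(x)+1$ and $w_{j-1}+1\le w_j/500$. By (2), the distance from $u$ is

- at least $(0.998w_j+d/N)/3$ to the epigraph of $f_j$;
- at least $2t_j-y\ge0.198w_j+d$ to the upper antennas of job $j$;
- at least $w_N+|J|$ to the complement of $U$.

So the radius of $D$ is at least $\rho$. It remains to find a domino lying entirely within distance $\rho$ of $u$. Let $x_v$ be a point of $X$ nearest to $x$.

Suppose $d\le w_j/100$. Then $|y|\le w_j/50$. One of $x_v\pm1$ lies in $J$. It is an anchor, and $f_0$ equals $-1$ there because $X$ consists of even integers. Its domino on $\gamma_0$ lies within distance 3 of $(x_v,0)$. It therefore lies within distance $0.03w_j+3\le\rho$ of $u$.

Suppose $d>w_j/100$, so that $d>10w_{j-1}\ge10$. Then $u$ is not on an antenna, so $f_i(x)\le y\le f_i(x)+1$ for some $i<j$. Take the least $e\ge0$ with $200N\,2^e\ge d$. There is an anchor $a$ between $x_v$ and $x$ with
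$$|a-x|\le2^e\le\max\{1,\ d/(100N)\}.$$
It satisfies $d(a)\ge0.9d>9w_{j-1}$, so $f_i(a)\le-1$ by (2). The domino at $(a,f_i(a))$ lies within distance $2+3|a-x|\le5+0.03d/N\le\rho$ of $u$. ∎

**Lemma 4.7.** *If $\varphi$ is unsatisfiable, then $\mathsf{opt}_a(P)\ge K$.*

*Proof.* Fix an asymmetrically feasible assignment on $P$. We prove the following claim by induction on $\lambda\le K$:

> Every copy of $\mathcal Z_\lambda$ in the construction has a key point that lies in the disks of at least $\lambda$ sensors located in the open square of that copy.

The case $\lambda=0$ is trivial, and the case $\lambda=K$ is the lemma.

Let $\lambda\ge1$, and use the coordinates of the copy. Every sensor in its open square $U$ lies on the copy. For each job $j$, the set $C_j$ contains the key points on $\gamma_0$ and omits the upper tips of job $j$. By strong connectivity, some sensor $u_j\in C_j$ reaches a sensor outside $C_j$. Thus $D_{u_j}$ meets $E_j$.

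Suppose every $u_j$ is on a lower antenna of job $j$. These antennas define a selection. By Lemma 4.2, it has $K$ nodes on one path. Let $v'$ be the deepest of them. By Lemma 4.6, the key point $(x_{v'},1)$ lies in the disks of the $K$ corresponding sensors. These sensors lie in $U$, and they are distinct because they lie on disjoint antennas. This proves the claim in this case.

Otherwise, Lemma 4.6 shows that some $D_{u_j}$ contains a domino. At least one of its two open squares does not contain $u_j$. By induction, the copy of $\mathcal Z_{\lambda-1}$ in that square has a key point covered by $\lambda-1$ sensors of that open square. The sensor $u_j\in U$ is different from all of them and covers this point too. ∎

### 4.5 Combining the pieces

For fixed $K$, the map $\varphi\mapsto P$ takes polynomial time. Lemmas 4.5 and 4.7 give the following with $c_0=c_1+2$.

**Theorem 1.4 (restated).** *There is an absolute constant $c_0$ such that, for every fixed $K>c_0$, it is NP-hard to distinguish planar sets $P$ with $\mathsf{opt}_s(P)\le c_0$ from those with $\mathsf{opt}_a(P)\ge K$.*

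Since $\mathsf{opt}_a\le\mathsf{opt}_s$, a $c$-approximation for either model would distinguish the two cases when $K>c\,c_0$.

## 5 Conclusion

Unless $\mathrm P=\mathrm{NP}$, minimum interference in $\mathbb R^d$ has a polynomial-time constant-approximation algorithm exactly when $d=1$. This holds in both the symmetric and the asymmetric model.

Two questions remain. First, we have not optimized the constants on the line, and we do not know whether either model has an approximation scheme there. Second, the exponent of our reduction grows quickly with $K$, so the reduction does not determine how the best ratio in the plane grows with $n$.
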